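\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath,slashed}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eee}{\mathrm{e}}

\begin{document}

\title{Tree-level amplitudes with any number of generalized currents in a magnetized medium:\\ exact summation over the Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tree-level amplitudes for a charged fermion interacting with $N$ neutral currents in a uniform magnetic field of any strength are studied. The initial and final Landau levels $\ell,\ell'$ are arbitrary, all sixteen Dirac vertices are allowed, and the anomalous magnetic moment is included exactly. For the transition $jf\to j'f'$, the infinite sum over intermediate levels is performed in closed form. Each diagram is determined by the levels $n\le\ell+\ell'+1$ and contains one confluent hypergeometric function, or two if the anomalous moment is nonzero. For general $N$, every diagram is reduced to $(3^{N-1}+1)/2$ explicit functions that do not depend on the levels, spins or vertices, and this number is proved to be minimal. Explicit formulas are given for two and three vertices on the ground Landau level, and for forward scattering in plasma.
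\end{abstract}

\maketitle

\section{Introduction}

The magnetic fields of radio pulsars and magnetars approach or exceed the critical value $B_e=m_e^2/e\simeq4.41\times10^{13}$~G.\footnote{We set $c=\hbar=k_{\rm B}=1$. The metric is $(+,-,-,-)$, and the fermion has mass $m>0$ and charge $e_f$.} In such fields Compton scattering and the photoproduction of neutrino pairs or axions become resonant at the Landau levels. Models of radiative transfer and cooling therefore need amplitudes in which the field is treated exactly~\cite{HardingLai,Kaspi}.

Kuznetsov, Rumyantsev and Shlenev~\cite{KRS1,KRS2} gave a unified description of these reactions. Extending the one-loop analysis of Ref.~\cite{Borovkov}, they calculated the tree amplitude $jf\to j'f'$ for scalar, pseudoscalar, vector and axial currents and for all spin states. Each of their amplitudes is an infinite series over the Landau level of the virtual fermion. The same form is used in the literature on Compton scattering~\cite{Herold,Melrose,Daugherty,Gonthier}. The series is summed numerically in the general calculation of Ref.~\cite{Mushtukov}. This is also the case in the recent work of Kiuru \emph{et al.}~\cite{Kiuru1,Kiuru2}, which covers the $2\to2$ processes of QED with a fermion propagator.

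The series can be exchanged for a proper-time integral. This was done long ago for a photon incident along the field~\cite{DeRaad}. The worldline method gives a multiple integral for the off-shell scalar propagator dressed with $N$ photons~\cite{Ahmad}. For the Compton effect in planar QED, summation with the oscillator heat kernel leads to confluent hypergeometric functions~\cite{Planar}. Loop amplitudes with many generalized currents have been analysed in the strong field limit~\cite{KMR}. We have not found a closed form of the tree amplitude that holds for all levels and vertices. Nor have we found a classification of the functions that arise for $N>2$ vertices, where a diagram is an $(N-1)$-fold series.

Both are obtained here, with tensor vertices and the anomalous magnetic moment included. The tools are standard: the ladder operators of the Landau problem~\cite{JL}, the Ritus form of the solutions~\cite{Ritus}, displacement operators~\cite{Cahill} and Charlier polynomials~\cite{KLS}. The idea of reducing a family of diagrams to a finite basis is taken from multiloop calculations~\cite{CT}.

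Section~\ref{sec:2} puts the amplitudes in operator form. The two-point amplitude is summed in Sec.~\ref{sec:3}. In Sec.~\ref{sec:4} we construct the basis for any $N$ and prove that it is minimal. Sections~\ref{sec:5} and~\ref{sec:6} treat the ground Landau level and forward scattering, and Sec.~\ref{sec:7} discusses the results.

\section{General expression for the amplitudes}
\label{sec:2}

We direct the field along the third axis, take $A^\mu=(0,0,BX_1,0)$, and write $\beta=|e_f|B$, $\eta=e_f/|e_f|$ and $\Sigma=\ii\gamma^1\gamma^2$. The Lagrangian is
\begin{equation}
{\cal L}=\bar\Psi K\Psi+\sum_k g_k\,[\bar\Psi\Gamma_k\Psi]\,j_k ,\qquad
K=\slashed{\hat\pi}-m+\kappa\Sigma ,\qquad \hat\pi^\mu=\ii\partial^\mu-e_fA^\mu .
\end{equation}
Here $\kappa=\mu_aB$, where $\mu_a$ is the anomalous magnetic moment, and we assume $|\kappa|<m$. The index $k=S,P,V,A,T$ labels the scalar, pseudoscalar, vector, axial and tensor vertices.

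The currents are plane waves with incoming momenta $q_1,\dots,q_N$, not necessarily on the mass shell. From now on $\Gamma_r$ denotes the constant matrix $g_k\Gamma_kj_k(q_r)$ of the $r$th vertex. It can be any $4\times4$ matrix. For example, a photon has $\Gamma=-e_f\slashed\varepsilon+\ii\mu_a\sigma^{\mu\nu}q_\mu\varepsilon_\nu$. The subscripts $\parallel$ and $\perp$ refer to the $\{0,3\}$ and $\{1,2\}$ subspaces, and $q_\pm=q_x\pm\ii\eta q_y$.

Since $[\hat\pi_x,\hat\pi_y]=\ii\eta\beta$, the operator $a=\hat\pi_+/\sqrt{2\beta}$ obeys $[a,a^\dagger]=1$. Let $|n\rangle$ be the eigenvectors of $\hat n=a^\dagger a$, with $|{-1}\rangle=0$. We define
\begin{equation}
\varPi_0=\frac{1+\eta\Sigma}{2},\qquad \varPi_1=\frac{1-\eta\Sigma}{2},\qquad
\gamma_\pm=\frac{\gamma^1\pm\ii\eta\gamma^2}{2}.
\end{equation}
Then $\gamma_+=\varPi_0\gamma^1\varPi_1$, $\gamma_-=\varPi_1\gamma^1\varPi_0$, $\gamma_+\gamma_-=-\varPi_0$ and $\gamma_-\gamma_+=-\varPi_1$, so that
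\begin{equation}
\slashed{\hat\pi}_\perp=-\sqrt{2\beta}\,(\gamma_-a+\gamma_+a^\dagger),\qquad
\slashed{\hat\pi}_\perp^{\,2}=-2\beta(\hat n+\varPi_1).
\end{equation}
The $n$th Landau level consists of the vectors $\varPi_0w|n\rangle+\varPi_1w|n-1\rangle$, where $w$ is a bispinor. On these vectors $\slashed{\hat\pi}_\perp$ acts as $w\to-\sqrt{2\beta n}\,\gamma^1w$.

The state with level $\ell$ and spin $s=\pm1$ has $p_\parallel^2=(M_\ell-s\kappa)^2$, where $M_\ell=\sqrt{m^2+2\beta\ell}$. Its wave function is
\begin{equation}
\psi=\sum_{c=0,1}\varPi_cu\,|\ell-c\rangle,\qquad
u=\sqrt{\frac{M_\ell-s\kappa}{M_\ell(M_\ell+m)}}\,\Bigl(M_\ell+m-\sqrt{2\beta\ell}\,\gamma^1\Bigr)\chi_s .
\label{psi}
\end{equation}
The bispinor $\chi_s$ satisfies $\slashed p_\parallel\chi_s=(M_\ell-s\kappa)\chi_s$, $\Sigma\chi_s=s\chi_s$ and $\bar\chi_s\chi_s=1$. For $\ell=0$ only $s=\eta$ occurs. The equation $K\psi=0$ follows because $\slashed p_\parallel+\kappa\Sigma$ equals $M_\ell$ on $\chi_s$ and $-M_\ell$ on $\gamma^1\chi_s$. The normalization is $\bar\psi\gamma^0\psi=2E$. These are the Sokolov--Ternov states~\cite{ST}, extended to $\kappa\ne0$ as in Ref.~\cite{TBZ}. Primes will refer to the final fermion.

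Consider an internal line with longitudinal momentum $P$, and put
\begin{equation}
\nu=\frac{P^2-m^2}{2\beta},\qquad R(\nu)=\frac1{\hat n-\nu}.
\end{equation}
For $\kappa=0$ the operator ${\cal G}=-K^{-1}$ equals $(2\beta)^{-1}(\slashed P+\slashed{\hat\pi}_\perp+m)(\hat n+\varPi_1-\nu)^{-1}$, that is,
\begin{equation}
2\beta\,{\cal G}(P)=(\slashed P+m)\bigl[\varPi_0R(\nu)+\varPi_1R(\nu-1)\bigr]
-\sqrt{2\beta}\,\bigl[\gamma_-\,aR(\nu)+\gamma_+R(\nu)a^\dagger\bigr].
\label{G}
\end{equation}
The Feynman prescription is $\nu\to\nu+\ii0$.

The case $\kappa\ne0$ reduces to this one. Let $\rho=\sqrt{P^2}$, on either branch. The matrix $\slashed P\Sigma/\rho$ squares to unity and commutes with $K$, $\slashed P$, $\Sigma$ and $\gamma_\pm$. On its eigenspace with eigenvalue $\sigma$ one has $\Sigma=\sigma\slashed P/\rho$. Therefore
\begin{equation}
{\cal G}_\kappa(P)=\sum_{\sigma=\pm1}\frac12\Bigl(1+\sigma\frac{\slashed P\Sigma}{\rho}\Bigr)\,
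{\cal G}\Bigl(\bigl(1+\tfrac{\sigma\kappa}{\rho}\bigr)P\Bigr),\qquad
\nu_\sigma=\frac{(\rho+\sigma\kappa)^2-m^2}{2\beta},
\label{amm}
\end{equation}
with $P^2=0$ understood as a limit. Below, the internal lines are written for $\kappa=0$. Rule~(\ref{amm}), applied to each line, restores $\kappa$ exactly.

The guiding centre coordinates $\xi_x=X_1+\eta\hat\pi_y/\beta$ and $\xi_y=X_2-\eta\hat\pi_x/\beta$ commute with $a$, $a^\dagger$ and $K$. A plane wave thus factorizes:
\begin{equation}
\eee^{\ii{\bf q}_\perp{\bf X}_\perp}=\eee^{\ii{\bf q}_\perp\boldsymbol\xi}\,\eee^{-|\alpha|^2/2}\,W(\alpha),\qquad
W(\alpha)=\eee^{\alpha a^\dagger}\eee^{-\bar\alpha a},\qquad \alpha=\frac{q_+}{\sqrt{2\beta}} .
\label{pw}
\end{equation}
We shall use $W(\alpha)^\dagger=W(-\alpha)$ and
\begin{equation}
aW=W(a+\alpha),\qquad a^\dagger W=W(a^\dagger+\bar\alpha),\qquad
W(\alpha_2)W(\alpha_1)=\eee^{-\bar\alpha_2\alpha_1}W(\alpha_1+\alpha_2).
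\label{Wrel}
\end{equation}
Let $Q=\sum_rq_r$. Applying Eq.~(\ref{pw}) to the product of the $N$ waves and to the single wave with momentum $Q$, we find
\begin{equation}
\eee^{\ii{\bf q}_{N\perp}\boldsymbol\xi}\cdots\eee^{\ii{\bf q}_{1\perp}\boldsymbol\xi}\prod_r\eee^{-|\alpha_r|^2/2}
=\eee^{\ii{\bf Q}_\perp\boldsymbol\xi}\,\eee^{-Q_\perp^2/4\beta}\,\eee^{\Omega},\qquad
\Omega=\sum_{i<j}\bar\alpha_j\alpha_i .
\end{equation}
In our gauge $\xi_x=\eta p_y/\beta$, and $\eee^{\ii Q_y\xi_y}$ shifts $p_y$ by $Q_y$. The $S$-matrix element is therefore
\begin{equation}
S=\frac{\ii(2\pi)^3\delta^{(3)}(p+Q-p')}{\sqrt{2EL_yL_z\,2E'L_yL_z\prod_r2|q_{r0}|V}}\sum_{\rm orderings}{\cal M}.
\end{equation}
The delta function conserves the components $0,2,3$. The diagram with ordering $1,\dots,N$ is
\begin{equation}
{\cal M}={\cal F}\,\eee^{\Omega}\;\bar\psi'\,\Gamma_NW_N\,{\cal G}(P_{N-1})\cdots{\cal G}(P_1)\,\Gamma_1W_1\,\psi,\qquad
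{\cal F}=\exp\Bigl[\frac{\ii\eta Q_x(p_y+p_y')}{2\beta}-\frac{Q_\perp^2}{4\beta}\Bigr],
\label{M}
\end{equation}
where $W_r=W(\alpha_r)$ and $P_r=(p+q_1+\dots+q_r)_\parallel$. The factor ${\cal F}$ is common to all orderings.

The sums over intermediate states in Eq.~(\ref{M}) converge absolutely if no $\nu_r$ is a nonnegative integer. Indeed, the resolvents are then bounded diagonal matrices. The matrix elements of $W(\alpha)$ are dominated by those of $\eee^{|\alpha|a^\dagger}\eee^{|\alpha|a}$. A product of such exponentials and of polynomials in $a,a^\dagger$ has finite matrix elements, as normal ordering shows. The same bound justifies all rearrangements below. It also shows that the sums are continuous in the $\alpha_r$ and meromorphic in the $\nu_r$, with simple poles.

\section{The two-point amplitude in closed form}
\label{sec:3}

For $jf\to j'f'$ we put $q_1=q$, $q_2=-q'$, $\Gamma_1=\Gamma$, $\Gamma_2=\Gamma'$ and
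\begin{equation}
P=(p+q)_\parallel,\qquad \alpha=\frac{q_+}{\sqrt{2\beta}},\qquad \alpha'=\frac{q'_+}{\sqrt{2\beta}},\qquad z=\bar\alpha'\alpha=-\Omega .
\end{equation}
The second diagram follows from $q\leftrightarrow-q'$ and $\Gamma\leftrightarrow\Gamma'$, under which $z\to\bar z$. At first we assume $z\ne0$.

Write $n^{\underline k}=n(n-1)\cdots(n-k+1)$. Expanding $W(\alpha)|k\rangle=(a^\dagger-\bar\alpha)^k\eee^{\alpha a^\dagger}|0\rangle/\sqrt{k!}$ gives
\begin{equation}
\langle n|W(\alpha)|k\rangle=\frac{\alpha^n}{\sqrt{n!}}\,h_k(n;\alpha),\qquad
h_k(n;\alpha)=\frac{C_k(n;|\alpha|^2)}{\alpha^k\sqrt{k!}},\qquad
C_k(n;x)=\sum_{i=0}^k\binom ki(-x)^{k-i}n^{\underline i}.
\label{charlier}
\end{equation}
The $C_k$ are the monic Charlier polynomials, and we set $h_{-1}=0$. These matrix elements are usually written as Laguerre functions of $|\alpha|^2$. Form~(\ref{charlier}) shows that, apart from the factor $\alpha^n/\sqrt{n!}$, they are polynomials in the \emph{intermediate level} $n$.

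We introduce the bispinor-valued polynomials
\begin{equation}
v(n)=\sum_{c=0,1}h_{\ell-c}(n;\alpha)\,\Gamma\varPi_cu,\qquad
\bar v'(n)=\sum_{c=0,1}h_{\ell'-c}(n;\bar\alpha')\,\bar u'\varPi_c\Gamma' .
\end{equation}
The component of $\Gamma W(\alpha)\psi$ in level $n$ is described by the bispinor $\alpha^nw(n)/\sqrt{n!}$. That of $\bar\psi'\Gamma'W(-\alpha')$ is described by $\bar\alpha'^{\,n}\bar w'(n)/\sqrt{n!}$. Here
\begin{equation}
w(n)=\varPi_0v(n)+\frac{\sqrt n}{\alpha}\varPi_1v(n-1),\qquad
\bar w'(n)=\bar v'(n)\varPi_0+\frac{\sqrt n}{\bar\alpha'}\bar v'(n-1)\varPi_1 .
\end{equation}
Equation~(\ref{M}) becomes
\begin{equation}
{\cal M}=\frac{\cal F}{2\beta}\sum_{n=0}^\infty\frac{T_n}{n-\nu},\qquad
T_n=\eee^{-z}\frac{z^n}{n!}{\cal R}(n),\qquad
{\cal R}(n)=\bar w'(n)\bigl(\slashed P-\sqrt{2\beta n}\,\gamma^1+m\bigr)w(n).
\label{series}
\end{equation}
This is the series over intermediate levels considered in Refs.~\cite{KRS1,KRS2}. The square roots of $n$ occur in pairs:
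\begin{align}
{\cal R}(n)={}&\bar v'(n)(\slashed P+m)\varPi_0v(n)+\frac nz\,\bar v'(n-1)(\slashed P+m)\varPi_1v(n-1)\nonumber\\
&-\sqrt{2\beta}\,n\Bigl[\frac{\bar v'(n-1)\gamma_-v(n)}{\bar\alpha'}+\frac{\bar v'(n)\gamma_+v(n-1)}{\alpha}\Bigr].
\label{R}
\end{align}
Hence, for all vertices and spins, ${\cal R}(n)$ is a polynomial of degree at most $d=\ell+\ell'+1$. Newton's interpolation formula gives
\begin{equation}
{\cal R}(n)=\sum_{k=0}^db_k\,n^{\underline k},\qquad
b_k=\sum_{n=0}^k\frac{(-1)^{k-n}}{n!\,(k-n)!}\,{\cal R}(n).
\label{newton}
\end{equation}

The only transcendental function required is
\begin{equation}
\phi(\nu,z)=\eee^{-z}\sum_{n=0}^\infty\frac{z^n}{n!\,(n-\nu)}
=-\frac1\nu\,{}_1F_1(1;1-\nu;-z)=\int_0^1\dd t\;t^{-\nu-1}\eee^{-z(1-t)} .
\label{phi}
\end{equation}
The integral applies for ${\rm Re}\,\nu<0$. This Poisson-weighted sum of poles is familiar from the displaced oscillator~\cite{Mahan}. The identity $n/(n-\nu)=1+\nu/(n-\nu)$ gives
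\begin{equation}
z\,\phi(\nu-1,z)=1+\nu\,\phi(\nu,z).
\label{rec}
\end{equation}
Shifting $n$ by $k$, and then using Eq.~(\ref{rec}) $k$ times, we obtain
\begin{equation}
\eee^{-z}\sum_{n=0}^\infty\frac{z^n\,n^{\underline k}}{n!\,(n-\nu)}=z^k\phi(\nu-k,z)
=\nu^{\underline k}\,\phi(\nu,z)+\sum_{i=0}^{k-1}z^i(\nu-i-1)^{\underline{k-1-i}} .
\label{moment}
\end{equation}
Substitution of Eqs.~(\ref{newton}) and~(\ref{moment}) into Eq.~(\ref{series}) yields the closed form
\begin{equation}
{\cal M}=\frac{\cal F}{2\beta}\biggl[{\cal R}(\nu)\,\phi(\nu,z)+\sum_{k=1}^{d}b_k\sum_{i=0}^{k-1}z^i(\nu-i-1)^{\underline{k-1-i}}\biggr].
\label{closed}
\end{equation}

All the resonances are contained in $\phi$. Its coefficient is ${\cal R}(\nu)=\bar w'(\nu)(\slashed{\tilde P}+m)w(\nu)$, where $\tilde P=(P_0,\sqrt{2\beta\nu},0,P_3)$ satisfies $\tilde P^2=m^2$. Thus it is the spin sum of products of absorption and emission amplitudes, continued to a fermion on the noninteger level $\nu$. The remainder is a polynomial in $\nu$.

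If we stop at the first equality in Eq.~(\ref{moment}) and express $b_k$ through $T_n$, we get an equivalent form:
\begin{equation}
\sum_{n=0}^\infty\frac{T_n}{n-\nu}=\sum_{n=0}^{\ell+\ell'+1}T_n\;\eee^{z}\sum_{i=0}^{\ell+\ell'+1-n}\frac{(-z)^i}{i!}\,\phi(\nu-n-i,z).
\label{finite}
\end{equation}
Both sides are continuous in $\alpha$ and $\alpha'$, so Eq.~(\ref{finite}) also holds for a current directed along the field. It applies to any calculation organized by intermediate levels. One keeps the first $\ell+\ell'+2$ terms and replaces their denominators as shown, and the result is the exact sum.

\section{Arbitrary number of vertices}
\label{sec:4}

Let $R_r=R(\nu_r)$. For operators $Y_r$ acting on the oscillator, define
\begin{equation}
[Y_{N-1},\dots,Y_1]=\eee^\Omega\,\langle0|W_NY_{N-1}W_{N-1}\cdots Y_1W_1|0\rangle .
\label{bracket}
\end{equation}
We call this a \emph{basis function} if every $Y_r$ is $1$, $R_r$ or $aR_r$, and the leftmost entry different from $1$, if there is one, is $R_r$. Of the $3^{N-1}-1$ nontrivial sequences exactly half meet the last condition. The number of basis functions is therefore
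\begin{equation}
\frac{3^{N-1}+1}{2}=2,\;5,\;14,\;41,\dots\qquad(N=2,3,4,5,\dots).
\label{count}
\end{equation}
Among them, $2^{N-2}$ contain all $N-1$ resolvents. The others have a unit entry, which merges two vertices, so they are basis functions of lower multiplicity. In particular $[1,\dots,1]=1$.

The basis functions have a simple integral form. Let $J$ be the set of positions with $Y_r\ne1$, and $J_a$ the set with $Y_r=aR_r$. For ${\rm Re}\,\nu<0$ one has $R(\nu)=\int_0^1\dd t\,t^{\hat n-\nu-1}$. The vectors $|\zeta)=\eee^{\zeta a^\dagger}|0\rangle$ obey $t^{\hat n}|\zeta)=|t\zeta)$, $a|\zeta)=\zeta|\zeta)$ and $W(\alpha)|\zeta)=\eee^{-\bar\alpha\zeta}|\zeta+\alpha)$. Hence
\begin{equation}
[Y_{N-1},\dots,Y_1]=\int_0^1\prod_{r\in J}\dd t_r\,t_r^{-\nu_r-1}
\prod_{r\in J_a}\Bigl(\sum_{i\le r}\alpha_i\,t_i\cdots t_r\Bigr)
\exp\sum_{i<j}\bar\alpha_j\alpha_i\,(1-t_i\cdots t_{j-1}),
\label{integral}
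\end{equation}
with $t_r=1$ for $r\notin J$. For any noninteger $\nu_r$ one can instead integrate over the circle $t_r=\eee^{\ii\vartheta}$, $0\le\vartheta\le2\pi$, and divide by $\eee^{-2\pi\ii\nu_r}-1$. With independent coefficients in the exponent, such integrals are related to the hypergeometric functions of Ref.~\cite{GGP}. Here the coefficients factorize, and we determine the basis directly.

A \emph{block} is a group of consecutive vertices, and $A$ denotes the sum of the $\alpha_r$ over a block. We assume $A\ne0$ for every block other than the whole line. At exceptional momenta the diagram is obtained as a limit. The $\nu_r$ are treated as independent variables, as they are for off-shell currents. The following statements hold for every $N\ge2$.

\begin{enumerate}
\item \emph{Reduction.} For all levels, spins and vertices, ${\cal M}/{\cal F}$ is a linear combination of the basis functions. The coefficients are matrix elements of Dirac matrices between $\bar u'$ and $u$, multiplied by polynomials in $\nu_r$, $1/\nu_r$, $\alpha_r$, $\bar\alpha_r$, $1/A$ and $1/\bar A$.

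\item \emph{Independence.} At any such fixed transverse momenta, the basis functions are linearly independent over the rational functions of $\nu_1,\dots,\nu_{N-1}$.

\item \emph{Necessity.} Every basis function is a linear combination of diagrams ${\cal M}/{\cal F}$ with $\ell=\ell'=0$ and suitable vertices, with coefficients polynomial in the $\nu_r$.
\end{enumerate}

The diagrams therefore span a space whose dimension is exactly the number~(\ref{count}), and no smaller set of functions represents them all with rational coefficients. For $\kappa\ne0$, rule~(\ref{amm}) gives the same functions at the arguments $\nu_{r,\sigma_r}$.

\subsection{Reduction}

From $aR(\nu)=R(\nu-1)a$ we have
\begin{equation}
a^\dagger aR(\nu)=1+\nu R(\nu),\qquad aR(\nu)a^\dagger=1+\nu R(\nu-1).
\label{ids}
\end{equation}
The second identity eliminates $R(\nu-1)$ from Eq.~(\ref{G}). The external oscillator states are polynomials in $a^\dagger$ acting on $|0\rangle$. By Eq.~(\ref{Wrel}), the diagram is then a finite combination of chains
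\begin{equation}
\eee^\Omega\langle0|\,V_k{\cal O}_k\,R_{r_k}\,V_{k-1}{\cal O}_{k-1}\cdots R_{r_1}\,V_0{\cal O}_0\,|0\rangle .
\label{chain}
\end{equation}
The $k$ resolvents divide the line into blocks with sums $A_0,\dots,A_k$. The operator $V_i$ is the product of the $W_r$ in the $i$th block, so it is a multiple of $W(A_i)$. Each ${\cal O}_i$ is a polynomial in $a$ and $a^\dagger$.

We reduce the chain by induction on $k$. For $k=0$, put ${\cal O}_0$ in normal order and use $\langle0|W(A)a^\dagger=-\bar A\langle0|W(A)$. The chain is then a polynomial in $\bar A$ times $[1,\dots,1]$.

For $k\ge1$, consider one block. Set $e_i=\langle n'|W(A)a^i|n\rangle$ and $e_{-i}=\langle n'|W(A)a^{\dagger i}|n\rangle$ for $i\ge0$. Equation~(\ref{Wrel}) implies
\begin{equation}
[\hat n,W(A)]=W(A)\,(Aa^\dagger+\bar Aa+|A|^2).
\end{equation}
Multiplying on the right by $1$, $a^i$ or $a^{\dagger i}$ and taking matrix elements, we get, for $i\ge1$,
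\begin{align}
Ae_{-1}&=(n'-n-|A|^2)\,e_0-\bar Ae_1,\label{e0}\\
\bar Ae_{i+1}&=(n'-n+i-|A|^2)\,e_i-A(n-i+1)\,e_{i-1},\\
Ae_{-i-1}&=(n'-n-i-|A|^2)\,e_{-i}-\bar A(n+i)\,e_{-i+1}.\label{em}
\end{align}
Any ${\cal O}$ is a combination of the monomials $a^i\hat n^j$ and $a^{\dagger i}\hat n^j$. Thus $\langle n'|W(A){\cal O}|n\rangle=p_0e_0+p_1e_1$, where $p_0$ and $p_1$ are polynomials in $n$ and $n'$ found from Eqs.~(\ref{e0})--(\ref{em}).

In the two end blocks only $e_0$ remains, since $e_1=0$ for $n=0$ and $e_1=-(n/\bar A)e_0$ for $n'=0$. The chain becomes a finite sum, over $\epsilon_i\in\{0,1\}$, of the expressions
\begin{equation}
\eee^\Omega\sum_{n_1,\dots,n_k}\frac{p_\epsilon(n_1,\dots,n_k)}{\prod_i(n_i-\nu_{r_i})}\,
\langle0|V_k|n_k\rangle\Bigl[\prod_{i=1}^{k-1}\langle n_{i+1}|V_ia^{\epsilon_i}|n_i\rangle\Bigr]\langle n_1|V_0|0\rangle
\label{top}
\end{equation}
with polynomial numerators. Polynomial division gives
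\begin{equation}
p_\epsilon(n_1,\dots,n_k)=p_\epsilon(\nu_{r_1},\dots,\nu_{r_k})+\sum_i(n_i-\nu_{r_i})\,p_{\epsilon,i}(n_1,\dots,n_k).
\end{equation}
The first term yields $p_\epsilon(\nu_{r_1},\dots,\nu_{r_k})$ times a basis function. In every other term one denominator cancels. Such a term is a combination of chains~(\ref{chain}) with $k-1$ resolvents, to which the induction hypothesis applies. This proves statement~1 and gives a finite algorithm for the coefficients.

\subsection{Independence}

Suppose there is a nontrivial linear relation, and clear its denominators. Among the functions that enter it, choose a set $J=\{r_1<\dots<r_k\}$ that is maximal under inclusion. It is not empty, because the only function with empty $J$ is the constant $1$.

Fix the $\nu_r$ with $r\notin J$ at arbitrary noninteger values, and take the residues at $\nu_{r_i}=n_i\in\{0,1,\dots\}$. A function whose set does not contain $J$ is independent of some $\nu_{r_i}$ and drops out. The two end factors in Eq.~(\ref{top}) are nonzero, since $A_0,A_k\ne0$. We are left with
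\begin{equation}
\sum_\epsilon c_\epsilon(n_1,\dots,n_k)\prod_{i=1}^{k-1}\langle n_{i+1}|W(A_i)a^{\epsilon_i}|n_i\rangle=0,
\label{rel}
\end{equation}
where the $c_\epsilon$ are polynomials of degree at most some $D$. We show by induction on $k$ that all $c_\epsilon$ vanish if Eq.~(\ref{rel}) holds for all integers $n_i>D$. For $k=1$ this is clear.

For $k>1$, Eqs.~(\ref{charlier}) and~(\ref{Wrel}) give, with $x=|A|^2$,
\begin{equation}
\langle n'|W(A)|n\rangle=\frac{(-\bar A)^{n-n'}}{\sqrt{n!\,n'!}}\,C_{n'}(n;x),\qquad
\langle n'|W(A)a|n\rangle=\frac{(-\bar A)^{n-n'-1}}{\sqrt{n!\,n'!}}\,\bigl[C_{n'+1}(n;x)+xC_{n'}(n;x)\bigr].
\end{equation}
Fix $n_2,\dots,n_k>D$. As a condition on $n_1$, Eq.~(\ref{rel}) takes the form
\begin{equation}
f_0(n_1)\,C_{n_2}(n_1;x)+f_1(n_1)\bigl[C_{n_2+1}(n_1;x)+xC_{n_2}(n_1;x)\bigr]=0 ,
\end{equation}
where $x=|A_1|^2$. The polynomials $f_0$ and $f_1$ collect the terms with $\epsilon_1=0$ and $\epsilon_1=1$, and have degree at most $D$. The equation holds for infinitely many $n_1$, so it is a polynomial identity.

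Equation~(\ref{e0}) is equivalent to the recurrence $C_{i+1}=(n-i-x)C_i-ixC_{i-1}$. Since $x\ne0$, a common zero of two consecutive Charlier polynomials would be a zero of $C_0=1$. They are therefore coprime, and $C_{n_2}$ divides $f_1$. Its degree is $n_2>D$, so $f_1=0$, and then $f_0=0$.

The coefficient of each power of $n_1$ in $f_0$ and $f_1$ now gives a relation of type~(\ref{rel}) in $k-1$ variables. By induction all $c_\epsilon$ vanish. The remaining $\nu_r$ were arbitrary, so the coefficients of all functions with the set $J$ vanish identically. This contradicts the choice of $J$ and proves statement~2.

\subsection{Necessity}

Write Eq.~(\ref{G}) in a basis of common eigenvectors of $\Sigma$ and $\gamma_5$. Up to a nonzero constant, each of the four operators
\begin{equation}
R(\nu),\qquad R(\nu-1),\qquad aR(\nu),\qquad R(\nu)a^\dagger
\label{four}
\end{equation}
is then a matrix element of ${\cal G}$. The first two are the diagonal elements, which come from the mass term. Take each $\Gamma_r$ to have a single nonzero entry. In this way we can select any one of the operators~(\ref{four}) on each line, together with nonzero components of $u$ and $\bar u'$. Every bracket~(\ref{bracket}) built from these operators is thus a ground-level diagram with suitably normalized vertices.

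Let ${\cal U}_r$ be the span of the vectors $W_rY_{r-1}\cdots Y_1W_1|0\rangle$ with all $Y_i$ taken from the list~(\ref{four}). Let ${\cal B}_r$ be the corresponding span with $Y_i\in\{1,R_i,aR_i\}$. In both spans the coefficients are polynomials in the $\nu_i$. It suffices to prove ${\cal B}_r\subset{\cal U}_r$. This is trivial for $r=1$.

Assume the inclusion for some $r$, and let $b$ be one of the vectors spanning ${\cal B}_r$. Then $W_{r+1}R_rb$ and $W_{r+1}aR_rb$ lie in ${\cal U}_{r+1}$. It remains to treat $W_{r+1}b$, and there are two cases.

Suppose the leftmost nonunit entry of $b$ is $R_i$, or there is none. Moving $a$ to the right by Eq.~(\ref{Wrel}) shows that $ab\in{\cal B}_r$. We then write
\begin{equation}
b=(R_ra^\dagger)(ab)-\nu_rR_rb .
\end{equation}
Suppose instead that this entry is $aR_i$. Moving $a^\dagger$ to the right and using the first identity~(\ref{ids}) shows that $a^\dagger b\in{\cal B}_r$. The second identity~(\ref{ids}) gives
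\begin{equation}
b=(aR_r)(a^\dagger b)-\nu_rR(\nu_r-1)\,b .
\end{equation}
In both cases $b$ is obtained by applying operators~(\ref{four}) to vectors of ${\cal B}_r\subset{\cal U}_r$. Hence $W_{r+1}b\in{\cal U}_{r+1}$, which proves statement~3.

\section{Ground Landau level}
\label{sec:5}

Let $\ell=\ell'=0$, with all intermediate levels retained. For two vertices ${\cal R}(n)$ is linear in $n$, and Eqs.~(\ref{R}) and~(\ref{moment}) give
\begin{equation}
{\cal M}=\frac{\cal F}{2\beta}\,\bar u'\Gamma'\Bigl\{(\slashed P+m)\varPi_0\,\phi(\nu,z)
+\bigl[(\slashed P+m)\varPi_1-q_+\gamma_--q'_-\gamma_+\bigr]\phi(\nu-1,z)\Bigr\}\Gamma u .
\label{ground}
\end{equation}
For $\kappa=0$ the simplest bilinears are
\begin{equation}
\bar u'u={\cal K}_3=\sqrt{2[m^2+(pp')_\parallel]},\qquad
\bar u'\gamma^\mu u={\cal K}_1^\mu=\frac{2m\,(p+p')_\parallel^\mu}{{\cal K}_3},
\end{equation}
in the notation of Ref.~\cite{KRS1}. Keeping only the level $n=0$ amounts to $\phi(\nu,z)\to-\eee^{-z}/\nu$ and $\phi(\nu-1,z)\to0$. For scalar vertices with unit couplings this leaves $-{\cal F}\eee^{-z}[({\cal K}_1P)+m{\cal K}_3]/(P^2-m^2)$. For $\eta=-1$ it coincides with the strong field result of Ref.~\cite{KRS1}, including the phases.

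For vector vertices, $\Gamma=\slashed j$ and $\Gamma'=\slashed j'$, we use $\slashed j=\slashed j_\parallel-j_+\gamma_--j_-\gamma_+$. At $\kappa=0$ this gives
\begin{equation}
{\cal M}_{VV}=\frac{\cal F}{2\beta}\Bigl\{\bar u'\slashed j'_\parallel(\slashed P+m)\slashed j_\parallel u\;\phi(\nu,z)
+\bigl[j'_-j_+({\cal K}_1q)-q_+j'_-({\cal K}_1j)-q'_-j_+({\cal K}_1j')\bigr]\phi(\nu-1,z)\Bigr\}.
\label{VV}
\end{equation}
Together with the second diagram, this is the Compton amplitude for arbitrary photon directions and field strength.

Gauge invariance provides a check. Put $j=q$ and use $(\slashed P+m)\slashed q_\parallel u=2\beta\nu u$ and $q'_-q_+=2\beta z$. By Eq.~(\ref{rec}),
\begin{equation}
{\cal M}_{VV}\big|_{j=q}={\cal F}\,({\cal K}_1j')\bigl[\nu\phi(\nu,z)-z\phi(\nu-1,z)\bigr]=-{\cal F}\,({\cal K}_1j').
\end{equation}
Since $({\cal K}_1q)=({\cal K}_1q')$, the second diagram gives $+{\cal F}({\cal K}_1j')$ in the same way, and the sum vanishes. If both series are instead cut off at a level $L$, the sum equals
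\begin{equation}
-2\ii\,{\cal F}\,({\cal K}_1j')\;{\rm Im}\Bigl(\eee^{-z}\sum_{n=0}^L\frac{z^n}{n!}\Bigr).
\end{equation}
A truncated amplitude is therefore in general not gauge invariant when ${\bf q}_\perp$ and ${\bf q}'_\perp$ are not collinear.

We turn to three vertices, as in double Compton scattering. Put $z_{ij}=-\bar\alpha_j\alpha_i$. Integrating Eq.~(\ref{integral}) over $t_2$ gives
\begin{equation}
[R_2,R_1]=\Theta(\nu_1,\nu_2)=\int_0^1\dd t\;t^{-\nu_1-1}\eee^{-(z_{12}+z_{13})(1-t)}\,\phi(\nu_2,z_{23}+z_{13}t).
\end{equation}
For $i,k\in\{0,1\}$ we define
\begin{equation}
\Theta_{ik}=\Theta(\nu_1-i,\nu_2-k),\quad
\Theta_{i*}=\phi(\nu_1-i,z_{12}+z_{13}),\quad
\Theta_{*k}=\phi(\nu_2-k,z_{13}+z_{23}),\quad \Theta_{**}=1 .
\end{equation}
The five basis functions are $1$, $\Theta_{0*}$, $\Theta_{*0}$, $\Theta_{00}$ and $[R_2,aR_1]=\alpha_1\Theta_{10}$.

On the vector $W_1|0\rangle$, the operator $a$ acts as $\alpha_1$ and $a^\dagger$ acts as $\hat n/\alpha_1$. On $\langle0|W_3$, the operator $a^\dagger$ acts as $-\bar\alpha_3$ and $a$ acts as $-\hat n/\bar\alpha_3$. Inserting this into Eq.~(\ref{G}), we obtain for arbitrary vertices
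\begin{equation}
{\cal M}=\frac{\cal F}{4\beta^2}\sum_{i,k\in\{0,1,*\}}\bigl(\bar u'\,\Gamma_3B'_k\,\Gamma_2B_i\,\Gamma_1u\bigr)\,\Theta_{ik},
\label{three}
\end{equation}
where
\begin{align}
B_*&=-\frac{2\beta}{q_{1+}}\gamma_+, & B_0&=(\slashed P_1+m)\varPi_0+\nu_1B_*, & B_1&=(\slashed P_1+m)\varPi_1-q_{1+}\gamma_-,\\
B'_*&=\frac{2\beta}{q_{3-}}\gamma_-, & B'_0&=(\slashed P_2+m)\varPi_0+\nu_2B'_*, & B'_1&=(\slashed P_2+m)\varPi_1+q_{3-}\gamma_+ .
\end{align}
The functions $\Theta_{1*}$ and $\Theta_{*1}$ reduce to the basis by Eq.~(\ref{rec}). The remaining two are fixed by
\begin{equation}
z_{12}\Theta_{10}+z_{13}\Theta_{11}=\nu_1\Theta_{00}+\Theta_{*0},\qquad
z_{23}\Theta_{01}+z_{13}\Theta_{11}=\nu_2\Theta_{00}+\Theta_{0*},
\end{equation}
which follow from integrating Eq.~(\ref{integral}) by parts in $t_1$ and $t_2$.

\section{Forward scattering}
\label{sec:6}

For coherent scattering in plasma, $q'=q$ and the fermion state is unchanged. Then ${\cal F}=1$ and $z=x=q_\perp^2/2\beta$. In this case even the finite sums in Eq.~(\ref{closed}) can be removed. Define
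\begin{equation}
g_{k'k}(\nu)=\eee^{-x}\langle k'|W(-\alpha)R(\nu)W(\alpha)|k\rangle
=\frac{1}{\bar\alpha^{k'}\alpha^k\sqrt{k'!\,k!}}\sum_{n=0}^\infty\frac{\eee^{-x}x^n}{n!}\,\frac{C_{k'}(n;x)\,C_k(n;x)}{n-\nu},
\end{equation}
and let $k_<$ and $k_>$ be the smaller and the larger of $k,k'$.

Because $\eee^{-x/2}W(\alpha)$ is unitary, the $C_k$ are orthogonal with the Poisson weight. The quotient $[C_{k_<}(n;x)-C_{k_<}(\nu;x)]/(n-\nu)$ is a polynomial in $n$ of degree less than $k_>$. We may therefore replace $C_{k_<}(n;x)$ by $C_{k_<}(\nu;x)$ in the sum. Next, Eq.~(\ref{charlier}) gives
\begin{equation}
\sum_{n=0}^\infty\frac{\eee^{-x}x^n}{n!}\,C_k(n;x)\,t^n=(-x)^k(1-t)^k\,\eee^{-x(1-t)} .
\end{equation}
Integrating with the weight $t^{-\nu-1}$ over $0<t<1$ and continuing in $\nu$, we obtain
\begin{equation}
g_{k'k}(\nu)=\frac{(-x)^{k_>}\,k_>!}{\bar\alpha^{k'}\alpha^k\sqrt{k'!\,k!}}\;
\frac{C_{k_<}(\nu;x)\;{}_1F_1(k_>+1;\,k_>+1-\nu;\,-x)}{(-\nu)(1-\nu)\cdots(k_>-\nu)} .
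\label{g}
\end{equation}
For $x\to0$ this tends to $\delta_{k'k}/(k-\nu)$, as it must. We set $g_{k'k}=0$ if an index is negative.

Equations~(\ref{G}) and~(\ref{Wrel}) now give the forward amplitude on the state $(\ell,s)$:
\begin{align}
{\cal M}_{\ell s}={}&\frac1{2\beta}\sum_{c,c'=0,1}\bar u\,\varPi_{c'}\Gamma'\,{\cal H}_{\ell-c',\,\ell-c}\,\Gamma\varPi_cu,\label{fw}\\
{\cal H}_{k'k}={}&(\slashed P+m)\bigl[\varPi_0\,g_{k'k}(\nu)+\varPi_1\,g_{k'k}(\nu-1)\bigr]
-\gamma_-\bigl[\sqrt{2\beta(k'+1)}\,g_{k'+1,k}(\nu)+q_+g_{k'k}(\nu)\bigr]\nonumber\\
&-\gamma_+\bigl[\sqrt{2\beta(k+1)}\,g_{k',k+1}(\nu)+q_-g_{k'k}(\nu)\bigr].
\end{align}
The number of fermion states per unit volume is $\beta\,\dd p_z/4\pi^2$, and each state is normalized to $2E$. With the distribution function $f(E)$, the fermion contribution to the transition $j\to j'$ is thus
\begin{equation}
{\cal M}_{\rm med}=\frac{\beta}{8\pi^2}\sum_{\ell,s}\int\frac{\dd p_z}{E}\,f(E)\,
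\Bigl[{\cal M}_{\ell s}+(q\to-q,\ \Gamma\leftrightarrow\Gamma')\Bigr].
\label{med}
\end{equation}
Antifermions contribute an analogous term.

The known representations of such amplitudes are double sums over Landau levels~\cite{KRS1,Shabad,Wang}. In Eq.~(\ref{med}) only the sum over occupied levels remains. It is cut off by $f(E)$ and has finitely many terms at zero temperature.

\section{Discussion}
\label{sec:7}

We have summed the intermediate Landau levels in the amplitude $jf\to j'f'$, for arbitrary external states and vertices and with the anomalous magnetic moment included. The result is Eq.~(\ref{closed}), or equivalently Eq.~(\ref{finite}). For $N$ vertices, the diagrams span a space of dimension exactly $(3^{N-1}+1)/2$, with the basis~(\ref{integral}). Statements~1 and~3 together also show that every diagram between excited levels is a finite combination of ground-level diagrams.

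The reduction uses only the oscillator structure of the external states. It therefore applies to the crossed reactions as well, such as multiphoton pair creation and annihilation. Differentiation of a basis function with respect to $\alpha_r$ or $\bar\alpha_r$ produces only chains of the form~(\ref{chain}). Hence the basis functions obey a closed system of first-order linear differential equations with rational coefficients.

Level-dependent widths are needed near the resonances, and they are hard to include in a proper-time representation~\cite{Kiuru2}. In Eq.~(\ref{finite}) any finite set of levels can be given widths $\delta_n$, in units of $\nu$. One adds $T_n[(n-\nu-\ii\delta_n)^{-1}-(n-\nu)^{-1}]$ for each of them, and all other levels remain summed exactly.

The widths themselves, other radiative corrections, medium corrections to the internal lines and charged currents are not treated here. The minimality statement refers to general vertices and independent $\nu_r$. A particular process, or special kinematics, may need fewer functions.

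\end{document}
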